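\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbb I}

\title{A Short Proof of the Tail Approximation for Exponential Integrals of Gaussian Random Fields with Varying Mean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Liu and Xu on the tail of $\int_T e^{\sigma f(t)+\mu(t)}dt$ for a smooth homogeneous Gaussian field $f$. We locate the maximum of the field within a small ball, condition on one value of the field, and apply dominated convergence. The proof needs weaker assumptions than the original and gives the constant in closed form. It also shows that the original constant lacks an explicit factor in dimensions two and higher.
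\end{abstract}

\section{Introduction}

Positive quantities that vary over space, such as intensities, concentrations and prices, are often modeled as exponentials of Gaussian random fields. Their totals over a region are integrals of dependent log-normal variables, and one wants to know how often such a total is very large.

To be specific, let $f$ be a smooth homogeneous Gaussian field with mean zero and variance one, let $T\subset\R^d$ be compact, let $\mu$ be a deterministic function and let $\sigma>0$. We study
\begin{equation}\label{Tail}
P(I(T)>b),\qquad I(T)=\int_T e^{\sigma f(t)+\mu(t)}dt,
\end{equation}
as $b\to\infty$.

For the supremum of a Gaussian field, sharp approximations come from the double-sum method \cite{Pic69,Pit96}, the Euler characteristic \cite{AT07}, the Rice method \cite{AW08} and changes of measure \cite{SY00,NSY08}. For the integral, Liu \cite{Liu12} treated constant $\mu$ by cutting $T$ into small cubes. Liu and Xu \cite{LX12} allowed a varying mean and replaced the cubes by the change of measure of \cite{NSY08}. They later studied the density of $I(T)$ \cite{LX13} and, for twice differentiable fields, the law of $f$ given $I(T)>b$ \cite{LX14}. Recent work concerns the lower tail of such integrals \cite{KW26} and the size of high excursion clusters \cite{CHS26}.

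The simplest proof of the approximation of \eqref{Tail} that we know is the one in \cite{LX12}. It conditions on the value, the gradient and the Hessian of $f$ at a point. It then expands two random integrals, uniformly over gradients as large as $(\log b)^{1/2+\varepsilon}$. Further estimates control the residual field, the reciprocal of the likelihood ratio, and a layer near the boundary of $T$.

The contribution of this paper is a proof that needs none of these steps. It uses an exact identity, two calculus lemmas and dominated convergence. Beyond elementary facts on Gaussian variables, the only quoted result is the integrability of Gaussian suprema. The proof covers every case of \cite[Theorem 1]{LX12}, with one necessary change to the statement: the sum $\sum_i\partial^4_{iiii}C(0)$ in the constant must read $\sum_{i,j}\partial^4_{iijj}C(0)$, where $C$ is the covariance function. The two statements coincide for $d=1$. For $d\ge2$ the original one is off by a constant factor (Proposition \ref{PropConst} and Remark \ref{RemRot}).

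Several ingredients are borrowed. Writing a rare-event probability as an integral over a location is the starting point of \cite{SY00,NSY08,LX12}. Decomposing by the position of a maximum underlies the Rice method \cite{AW08}, and maxima in shrinking neighborhoods are used in \cite{CS15}. Conditioning on a single value $u+y/u$ and integrating against $e^{-y}$ comes from the proof of Pickands' lemma \cite{Pic69,Pit96}. The level $u$ and, up to the correction above, the functional $W$ below appear in \cite{Liu12,LX12}. What we add is the use of a window of radius $1/u$ around the global maximizer, together with the pathwise bound that this window makes possible (Lemma \ref{LemBound}).

The paper is organized as follows. Section \ref{SecApp} recalls two applications. Section \ref{SecMain} states the results, Section \ref{SecProof} proves the main theorem, and Section \ref{SecLem} contains the lemmas.

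\section{Applications}\label{SecApp}

Both applications are discussed at length in \cite{LX12}. We only note how they are affected.

\subsection{Hypothesis testing}
Let $N$ be a point process that, given $f$, is Poisson with intensity $e^{\sigma f+\mu}$. An observed count $b$ has the one-sided $p$-value $P(N(T)>b)$. Liu and Xu deduce from their tail formula that $P(N(T)>b)\sim P(I(T)>b)$. That deduction does not depend on the value of the constant, so Theorem \ref{ThmG} approximates this $p$-value too.

\subsection{Financial applications}
When $I(T)$ models the unit price of a large portfolio, \eqref{Tail} is a tail risk. For $C(t)=e^{-|t|^2/2}$, the correction multiplies the approximation of \cite{LX12} by $e^{d(d-1)/(8\sigma^2)}$. With $\sigma=1$, this is about $1.28$ for $d=2$ and $2.12$ for $d=3$.

\section{Main results}\label{SecMain}

\subsection{Problem setting}

Write $C(t-s)=\Cov(f(t),f(s))$. Let $\nabla$ and $\nabla^2$ denote the gradient and the Hessian, and let $T^\circ$ be the interior of $T$. We assume the following.
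\begin{itemize}
\item[A1] $f$ is a homogeneous Gaussian field on $\R^d$ with mean zero and variance one.
\item[A2] The paths of $f$ are almost surely $C^2$, and $\mu$ is $C^2$ in a neighborhood of $T$.
\item[A3] $T$ is compact, $T^\circ\neq\emptyset$, and the boundary of $T$ has Lebesgue measure zero.
\item[A4] $\nabla^2C(0)=-I_d$, where $I_d$ is the identity matrix.
\item[A5] $C(t)<1$ for $t\ne0$.
\item[A6] Either $\mu$ is constant on $T$, or all its maximizers over $T$ lie in $T^\circ$.
\end{itemize}

\begin{remark}
Conditions C1--C6 of \cite{LX12} imply A1--A6. They ask for three derivatives in place of A2 and for a piecewise smooth boundary in place of A3. They also ask that $C$ be non-increasing along rays, which together with A4 gives A5. As usual, a homogeneous field on $T$ means the restriction of one on $\R^d$, and a smooth function on $T$ means the restriction of one that is smooth near $T$. Smoothness of $f$ on $T$ alone is enough: by homogeneity $f$ then has a $C^2$ version on every translate of an open ball in $T$, and countably many of these versions patch together.
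\end{remark}

\subsection{Notations}

Put $m=\mu/\sigma$ and $X=f+m$, so that $I(T)=\int_Te^{\sigma X}$. Let
\[
\beta(a)=\Big(\frac{2\pi}{\sigma a}\Big)^{d/2}e^{\sigma a},
\]
and let $u$ be the larger root of $\beta(u)=b$. Then $u\to\infty$ as $b\to\infty$.

Almost sure limits of jointly Gaussian variables are also $L^2$ limits, so A2 implies that $C$ is of class $C^4$. As $C$ is even,
\begin{equation}\label{expC}
C(s)=1-\tfrac12|s|^2+C_4(s)+o(|s|^4),\qquad
C_4(s)=\frac1{24}\sum_{i,j,k,l}\partial^4_{ijkl}C(0)s_is_js_ks_l .
\end{equation}
Set
\[
\kappa=\sum_{i,j}\partial^4_{iijj}C(0).
\]
Differentiating the covariance (see \cite[Section 5.5]{AT07}) shows that $\nabla f(t)$ is standard normal and independent of $(f(t),\nabla^2f(t))$, and that
\begin{equation}\label{mom}
\Var(\Tr\nabla^2f(t))=\kappa,\qquad \Cov(f(t),\Tr\nabla^2f(t))=-d .
\end{equation}
For a function $h$ that is $C^2$ near the origin, define
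\begin{equation}\label{W}
W(h)=\frac{|\nabla h(0)|^2}{2}+\frac{\Tr\nabla^2h(0)}{2\sigma}+\frac{\kappa}{8\sigma^2}.
\end{equation}

Let $B$, $B'$ and $D$ be the closed balls about the origin of radii $R$, $R+1$ and $2R+1$, with $R$ so large that $T\subset B$. Thus $B-\tau\subset D$ for $\tau\in B'$. On $C^2(D)$ we use the norm $\|h\|=\sup_D(|h|+|\nabla h|+|\nabla^2h|)$, with the operator norm for matrices. We write $\mes$ for Lebesgue measure, $\omega$ for the volume of the unit ball, and $\ind$ for indicators. The letter $c$ denotes positive constants that depend only on $C,\mu,\sigma,T,R$ and may change at each occurrence.

\subsection{The main theorem}

\begin{theorem}\label{ThmG}
Under A1--A6, as $b\to\infty$,
\[
P(I(T)>b)\sim u^{d-1}\int_T e^{-(u-m(t))^2/2}H(t)\,dt,
\]
where
\[
H(t)=(2\pi)^{-\frac{d+1}2}\exp\left\{\frac{2\kappa-d^2}{8\sigma^2}+\frac{d\cdot m(t)+\Tr\nabla^2m(t)}{2\sigma}+|\nabla m(t)|^2\right\}.
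\]
\end{theorem}

The maxima of $\mu$ need not be isolated or nondegenerate. The term $|\nabla m|^2$ vanishes at the interior maximizers, where the integral concentrates, and is kept only to match \cite{LX12}.

\begin{corollary}
If, in addition, $\mu$ has a unique maximizer $t_0$ in $T$ and $\nabla^2m(t_0)$ is nonsingular, then
\[
P(I(T)>b)\sim(2\pi)^{d/2}\det(-\nabla^2m(t_0))^{-1/2}H(t_0)\,u^{d/2-1}e^{-(u-m(t_0))^2/2}.
\]
\end{corollary}

\begin{proof}
Apply Laplace's method to $\int_Te^{um(t)}e^{-m(t)^2/2}H(t)\,dt$.
\end{proof}

We now compare $H$ with the constant of \cite{LX12}. This comparison is not used in the proof of Theorem \ref{ThmG}. Let $Z$ be the vector of the $d(d+1)/2$ second derivatives of $f$ at the origin, and let $\mathbf 1$ be the zero--one vector that selects the diagonal ones, so that $\mathbf 1^\top Z=\Tr\nabla^2f(0)$. Denote the covariance matrix of $(f(0),Z)$ by
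\[
\Gamma=\begin{pmatrix}1&\mu_{20}\\ \mu_{02}&\mu_{22}\end{pmatrix}.
\]
The formula of \cite{LX12} presupposes that $\Gamma$ is invertible. In place of $H$ it has
\[
H_{\rm LX}(t)=J\exp\left\{\frac{\mathbf 1^\top\mu_{22}\mathbf 1+\sum_i\partial^4_{iiii}C(0)}{8\sigma^2}+\frac{d\cdot m(t)+\Tr\nabla^2m(t)}{2\sigma}+|\nabla m(t)|^2\right\},
\]
where
\[
J=\frac{|\Gamma|^{-1/2}}{(2\pi)^{\frac{(d+1)(d+2)}4}}\int\exp\left\{-\frac12\left[\frac{|\mu_{20}\mu_{22}^{-1}z|^2}{1-\mu_{20}\mu_{22}^{-1}\mu_{02}}+\Big|\mu_{22}^{-1/2}z-\frac{\mu_{22}^{1/2}\mathbf 1}{2\sigma}\Big|^2\right]\right\}dz .
\]

\begin{proposition}\label{PropConst}
If $\Gamma$ is invertible, then $J=(2\pi)^{-(d+1)/2}e^{-d^2/(8\sigma^2)}$ and
\[
H(t)=H_{\rm LX}(t)\exp\Big\{\frac1{8\sigma^2}\sum_{i\ne j}\partial^4_{iijj}C(0)\Big\}.
\]
The last factor equals $1$ for $d=1$ and exceeds $1$ for $d\ge2$.
\end{proposition}

\begin{proof}
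By \eqref{mom}, $\mathbf 1^\top\mu_{22}\mathbf 1=\kappa$, and given $f(0)=0$ the variable $\mathbf 1^\top Z$ is centered normal with variance $\kappa-d^2$. Let $\phi_\Gamma$ be the density of $(f(0),Z)$. Expanding the last square in $J$ gives
\[
J=(2\pi)^{-\frac d2}e^{-\frac{\kappa}{8\sigma^2}}\int\phi_\Gamma(0,z)\,e^{\frac{\mathbf 1^\top z}{2\sigma}}dz
=(2\pi)^{-\frac{d+1}2}e^{-\frac{\kappa}{8\sigma^2}}e^{\frac{\kappa-d^2}{8\sigma^2}}.
\]
Both identities follow. Finally, $\partial^4_{iijj}C(0)=\Var(\partial^2_{ij}f(0))>0$.
\end{proof}

\begin{remark}\label{RemRot}
The need for a correction can be seen without Theorem \ref{ThmG}. Let $T$ be the unit disc, $\mu=0$ and $C(t)=(1+t_1^2/2)^{-1}(1+t_2^2/2)^{-1}$. All conditions of \cite{LX12} hold, and $C_4(t)=(t_1^4+t_1^2t_2^2+t_2^4)/4$. Rotating the field by $\pi/4$ preserves those conditions, the law of $I(T)$, the value of $J$, and $\kappa=14$. But it changes $\sum_i\partial^4_{iiii}C(0)$ from $12$ to $9$, so $H_{\rm LX}$ cannot be right for both fields. The mixed terms are lost where fourth Gaussian moments are evaluated in the proof of \cite[Lemma 4]{LX12}. The same diagonal sum appears in \cite{Liu12,LX14}.
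\end{remark}

\subsection{The localization identity}

For a continuous function $x$ on $B$, let $t^*(x)$ be its lexicographically first maximizer over $B$. This is a Borel function of $x$. For $u\ge1$, the set of $\tau$ with $|t^*(X)-\tau|\le1/u$ lies in $B'$ and has volume $\omega u^{-d}$. Fubini's theorem therefore gives
\begin{equation}\label{Loc}
P(I(T)>b)=\frac{u^d}{\omega}\int_{B'}P\big(I(T)>b,\ |t^*(X)-\tau|\le1/u\big)\,d\tau .
\end{equation}

Here is the motivation for the two choices in \eqref{Loc}. A peak of height about $u$ has curvature about $u$, so the gradient is bounded within distance $1/u$ of its top. The window thus removes the large gradients that make the earlier expansions delicate. We maximize over the convex set $B$, rather than over $T$, so that one first-order inequality holds wherever the maximizer lies. This replaces the analysis near the boundary.

\section{Proof of Theorem \ref{ThmG}}\label{SecProof}

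We condition on $X(\tau)$ in \eqref{Loc}. Part 1 dominates the resulting integrand, Part 2 finds its pointwise limit, and Part 3 integrates the limit. The lemmas are collected in Section \ref{SecLem}.

\subsection*{Preliminary calculations}

We first extend $m$ from $T$ to a $C^2$ function on $\R^d$. If $m$ is constant on $T$, we use that constant. Otherwise let $m^*=\max_Tm$, and use A6 to pick $m_0<m^*$ with $m<m_0$ on the boundary of $T$. Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ near $T$ and compactly supported in the open set $T^\circ\cup\{m<m_0\}$. After replacing $m$ by $\chi m+(1-\chi)m_0$, we have
\begin{equation}\label{ext}
m\le m_0<m^*\quad\text{outside }T^\circ .
\end{equation}

For $\tau\in B'$ define
\[
h_\tau(s)=X(\tau+s)-X(\tau)C(s),\qquad s\in D .
\]
This Gaussian field is uncorrelated with $X(\tau)$, hence independent of it. Also $h_\tau(0)=0$, and $\tau\mapsto h_\tau$ is almost surely continuous into $C^2(D)$. Let $M=1+\sup_{\tau\in B'}\|h_\tau\|$. Lemma \ref{LemFer}, applied to $f$ and its partial derivatives of orders one and two on $B'+D$, shows that
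\begin{equation}\label{Fer}
Ee^{rM^{3/2}}<\infty\quad\text{for every }r>0 .
\end{equation}

For $y\in\R$ put
\begin{equation}\label{x}
a=u+y/u,\qquad x(t)=aC(t-\tau)+h_\tau(t-\tau),\quad t\in B .
\end{equation}
Then $x$ has the conditional law of $X$ given $X(\tau)=a$. Define the event
\[
\mathcal E=\mathcal E(u,\tau,y)=\Big\{\int_Te^{\sigma x(t)}dt>\beta(u),\quad|t^*(x)-\tau|\le1/u\Big\}.
\]
Since $X(\tau)$ is normal with mean $m(\tau)$ and variance one, and $da=dy/u$, the identity \eqref{Loc} becomes
\begin{equation}\label{Rep}
P(I(T)>b)=u^{d-1}\int_{B'}e^{-(u-m(\tau))^2/2}G_u(\tau)\,d\tau,
\end{equation}
where
\begin{equation}\label{G}
G_u(\tau)=\frac1{\omega\sqrt{2\pi}}\,E\int_\R\ind_{\mathcal E}\,\exp\Big\{-y+\frac{m(\tau)y}{u}-\frac{y^2}{2u^2}\Big\}dy .
\end{equation}

\subsection*{Part 1}

Let $c_0$ and $u_0$ be as in Lemma \ref{LemBound}, and let $u\ge u_0$ and $\tau\in B'$. By that lemma, $-y=u(u-a)\le c_0M^{3/2}$ on $\mathcal E$. Also $m(\tau)y/u-y^2/(2u^2)\le m(\tau)^2/2$. Hence the integrand in \eqref{G} is at most
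\begin{equation}\label{Dom}
c\,e^{-y}\,\ind\{y\ge-c_0M^{3/2}\}.
\end{equation}
This bound involves neither $u$ nor $\tau$. Its integral against $dP\,dy$ is $c\,Ee^{c_0M^{3/2}}$, which is finite by \eqref{Fer}. So $G_u(\tau)$ is bounded uniformly in $u\ge u_0$ and $\tau\in B'$, and limits may be taken inside \eqref{G}.

\subsection*{Part 2}

Fix $y$ and a sample path. Let $u\to\infty$ and $\tau\to\tau_0\in T^\circ$ along any sequence. Write
\[
V=\nabla h_{\tau_0}(0)=\nabla X(\tau_0),\qquad W=W(h_{\tau_0}).
\]
We have $\log(\beta(a)/\beta(u))=\sigma y/u+O(u^{-2})$. Lemma \ref{LemLap}, applied to the functions $h_\tau$ and the sets $T-\tau$, therefore gives
\begin{equation}\label{lim1}
u\log\Big(\frac1{\beta(u)}\int_Te^{\sigma x(t)}dt\Big)\to\sigma(y+W).
\end{equation}

Next let $s^*=t^*(x)-\tau$. Eventually $\tau\in B$, so $x(\tau+s^*)\ge x(\tau)=a$. With $\eta$ as in \eqref{Cb} below, it follows that
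\[
a\eta|s^*|^2\le a(1-C(s^*))\le h_\tau(s^*)\le M|s^*| .
\]
Thus $s^*=O(1/u)$, and the maximizer is eventually interior to $B$. The gradient of $x$ vanishes there, so $\nabla h_\tau(s^*)=-a\nabla C(s^*)=us^*+o(1)$. Consequently
\begin{equation}\label{lim2}
u\,(t^*(x)-\tau)\to V .
\end{equation}
By \eqref{lim1} and \eqref{lim2}, $\ind_{\mathcal E}\to\ind\{y>-W,\ |V|<1\}$ unless $y=-W$ or $|V|=1$. The exceptional set is null for $dP\,dy$.

\subsection*{Part 3}

Dominated convergence and $\int_{-W}^\infty e^{-y}dy=e^W$ now give
\[
G_u(\tau)\to\frac1{\omega\sqrt{2\pi}}\,E\big[e^W;\,|V|<1\big].
\]
By \eqref{W},
\[
W=\frac{|V|^2}2+\frac L{2\sigma}+\frac\kappa{8\sigma^2},\qquad L=\Tr\nabla^2X(\tau_0)+d\cdot X(\tau_0).
\]
The variable $L$ is independent of $V$. By \eqref{mom} it is normal with variance $\kappa-d^2$, so
\[
Ee^{L/(2\sigma)}=\exp\Big\{\frac{d\cdot m(\tau_0)+\Tr\nabla^2m(\tau_0)}{2\sigma}+\frac{\kappa-d^2}{8\sigma^2}\Big\}.
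\]
If $\nabla m(\tau_0)=0$, then $V$ is standard normal and $E[e^{|V|^2/2};|V|<1]=(2\pi)^{-d/2}\omega$. Multiplying the factors, we obtain
\begin{equation}\label{Glim}
G_u(\tau)\to H(\tau_0)\quad\text{as }u\to\infty,\ \tau\to\tau_0,\quad\text{if }\tau_0\in T^\circ\text{ and }\nabla m(\tau_0)=0 .
\end{equation}

\subsection*{The case in which $\tau$ lies outside $T$}

Fix $\tau\in B'\setminus T$. By A5, $\rho=\max_{t\in T}C(t-\tau)<1$. For fixed $y$ and a fixed path, $\int_Te^{\sigma x}=O(e^{\sigma\rho u})=o(\beta(u))$. So $\ind_{\mathcal E}\to0$, and $G_u(\tau)\to0$ by \eqref{Dom}.

\subsection*{Summary}

Suppose first that $m$ is constant. Then $G_u$ tends to $H$ on $T^\circ$ and to $0$ on $B'\setminus T$. The boundary of $T$ is a null set, so the theorem follows from \eqref{Rep} by bounded convergence.

Now suppose that $m$ is not constant. For $0<\delta<m^*-m_0$, the set $S_\delta=\{m\ge m^*-\delta\}$ has positive measure and, by \eqref{ext}, is a compact subset of $T^\circ$. Given $\varepsilon>0$, there is such a $\delta$ with
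\[
|G_u-H|\le\varepsilon\quad\text{on }S_\delta\text{ for all }u\ge1/\delta .
\]
Otherwise the inequality would fail along a sequence $(u_n,\tau_n)$ with $u_n\to\infty$ and $\tau_n$ tending to a maximizer of $m$. That maximizer is an interior critical point, which contradicts \eqref{Glim} and the continuity of $H$.

Put $w_u=e^{-(u-m)^2/2}=e^{-u^2/2}e^{um-m^2/2}$. Comparing its values off $S_\delta$ with its values on $S_{\delta/2}$ gives $\int_{B'\setminus S_\delta}w_u=O(e^{-u\delta/2})\int_Tw_u$. Since $G_u$ and $H$ are bounded,
\[
\Big|\int_{B'}w_uG_u-\int_Tw_uH\Big|\le(\varepsilon+o(1))\int_Tw_u .
\]
As $\min_TH>0$ and $\varepsilon$ is arbitrary, the theorem follows from \eqref{Rep}. \qed

\section{Lemmas}\label{SecLem}

The first lemma is due to Fernique \cite{Fer70} and to Landau and Shepp \cite{LS70}. It also follows from the Borell--TIS inequality \cite[Theorem 2.1.1]{AT07}.

\begin{lemma}\label{LemFer}
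If $g$ is a centered Gaussian field with continuous paths on a compact subset of $\R^d$, then $E\exp(\alpha\sup|g|^2)<\infty$ for some $\alpha>0$.
\end{lemma}

The other two lemmas are deterministic. By \eqref{expC}, A5 and compactness, there is $\eta\in(0,1/2]$ such that, for $s\in D$,
\begin{equation}\label{Cb}
1-C(s)\ge\eta|s|^2,\qquad|\nabla C(s)|\le c|s|,\qquad\big|1-C(s)-\tfrac12|s|^2\big|\le c|s|^4 .
\end{equation}
The next lemma is the classical Laplace expansion with its first correction term.

\begin{lemma}\label{LemLap}
Let $a_n\to\infty$, let $h_n\to h$ in $C^2(D)$ with $h_n(0)=0$, and let $A_n\subset D$ be Borel sets that contain a common ball about the origin. Then
\[
\int_{A_n}e^{\sigma(a_nC(s)+h_n(s))}ds=\beta(a_n)\Big(1+\frac{\sigma W(h)+o(1)}{a_n}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{Cb}, the integral over $D\setminus A_n$ is exponentially small relative to $\beta(a_n)$, so we may take $A_n=D$. As $C$ is even, we may then replace $e^{\sigma h_n}$ by its even part $q_n$. We have $q_n(0)=1$ and $\nabla q_n(0)=0$. Moreover, $q_n$ converges in $C^2(D)$ to a function whose Hessian at the origin is
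\[
Q=\sigma\nabla^2h(0)+\sigma^2\nabla h(0)\nabla h(0)^\top .
\]
Put $\lambda=\sigma a_n$ and $s=z/\sqrt\lambda$. The integral divided by $\beta(a_n)$ equals
\[
(2\pi)^{-d/2}\int_{\sqrt\lambda D}F_n(z)\,dz,\qquad F_n(z)=e^{-\lambda(1-C(z/\sqrt\lambda))}q_n(z/\sqrt\lambda).
\]
For fixed $z$, \eqref{expC} and Taylor's formula for $q_n$ give
\[
\lambda\big(F_n(z)-e^{-|z|^2/2}\big)\to e^{-|z|^2/2}\big(C_4(z)+\tfrac12z^\top Qz\big).
\]
On $\sqrt\lambda D$, the left side is bounded in absolute value by a fixed multiple of $(|z|^2+|z|^4)e^{-\eta|z|^2}$. This follows from \eqref{Cb}, the uniform bound $q_n(s)-1=O(|s|^2)$, and the inequality $|e^{-r}-e^{-r'}|\le|r-r'|e^{-\min(r,r')}$.

Let $\xi$ be a standard normal vector. Since $P(\xi\notin\sqrt\lambda D)=o(1/\lambda)$, dominated convergence shows that the normalized integral is
\[
1+\lambda^{-1}\big(EC_4(\xi)+\tfrac12\Tr Q+o(1)\big).
\]
Finally, $E\xi_i\xi_j\xi_k\xi_l=\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$ gives $EC_4(\xi)=\kappa/8$, and $\kappa/8+\frac12\Tr Q=\sigma^2W(h)$.
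\end{proof}

The last lemma says that the integral cannot exceed $\beta(u)$ if the height next to the maximizer is much below $u$. It matters that the exponent $3/2$ is less than $2$, because this is what gives \eqref{Fer}.

\begin{lemma}\label{LemBound}
There are constants $c_0$ and $u_0$ with the following property. Let $u\ge u_0$, $\tau\in B'$, $a\in\R$ and $M\ge1$, and let $h\in C^2(D)$ satisfy $h(0)=0$ and $\|h\|\le M$. Suppose that $x(t)=aC(t-\tau)+h(t-\tau)$ attains its maximum over $B$ at a point $\tau+s^*$ with $|s^*|\le1/u$, and that $\int_Be^{\sigma x}>\beta(u)$. Then
\[
u(u-a)\le c_0M^{3/2}.
\]
\end{lemma}

\begin{proof}
We may assume $a<u$. Throughout, $u_0$ is taken large, independently of $\tau,a,M,h$. Then $\theta=C(s^*)\in[1/2,1]$, and $|h(s^*)|\le M/u$. Bounding $x$ by its maximum gives $\beta(u)<\mes(B)e^{\sigma(\theta a+M/u)}$. Hence
\begin{equation}\label{crude}
u-a\le2\theta(u-a)\le2(u-\theta a)\le c\log u+2M/u .
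\end{equation}
If $M\ge u^{3/4}$, then $u\log u\le cu^{9/8}\le cM^{3/2}$, and \eqref{crude} proves the claim.

Now let $M<u^{3/4}$. By \eqref{crude}, $u-c\log u\le a<u$. So the vector $p=-a\nabla C(s^*)$ satisfies $|p|\le c$, by \eqref{Cb}. The gradient of $x$ at its maximizer is $\nabla h(s^*)-p$. Since $B$ is convex,
\[
(\nabla h(s^*)-p)^\top(s-s^*)\le0\qquad\text{for all }s\in B-\tau .
\]
For these $s$, Taylor's formula at $s^*$ yields
\[
h(s)\le h(s^*)+p^\top(s-s^*)+\tfrac12M|s-s^*|^2\le cM/u+p^\top s+M|s|^2 .
\]
We insert this bound into the integral and enlarge $B-\tau$ to the symmetric set $D$. This gives
\[
\beta(u)<e^{cM/u}\int_De^{\sigma aC(s)+\sigma M|s|^2}\cosh(\sigma p^\top s)\,ds .
\]
By $\cosh r\le e^{r^2/2}$ and \eqref{Cb}, there is a constant $c_1$ such that
\[
e^{\sigma M|s|^2}\cosh(\sigma p^\top s)\le e^{\sigma c_1M(1-C(s))},\qquad s\in D .
\]
Put $v=a-c_1M$, which lies in $[u/2,u]$. Lemma \ref{LemLap}, applied to the zero function, gives $\int_De^{\sigma vC}\le e^{c/u}\beta(v)$. Therefore
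\[
\beta(u)<e^{cM/u}e^{\sigma(a-v)}\int_De^{\sigma vC(s)}ds\le e^{cM/u}e^{\sigma(a-v)}\beta(v).
\]
Taking logarithms and using $\log(u/v)\le2(u-v)/u$, we find
\[
\sigma(u-a)\le\frac{cM}u+\frac d2\log\frac uv\le\frac{cM}u+\frac du\,(u-a+c_1M).
\]
For $u\ge2d/\sigma$, the term containing $u-a$ on the right is at most half of the left side. Thus $u(u-a)\le cM\le cM^{3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT07} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.

\bibitem{AW08} J.-M. Aza\"is and M. Wschebor. A general expression for the distribution of the maximum of a Gaussian field and the approximation of the tail. \emph{Stochastic Processes and Their Applications}, 118:1190--1218, 2008.

\bibitem{CHS26} D. Cheng, Z. He and H. Shi. Distributions for the extent and mass of high excursion clusters of smooth Gaussian random fields. arXiv:2612.00704, 2026.

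\bibitem{CS15} D. Cheng and A. Schwartzman. Distribution of the height of local maxima of Gaussian random fields. \emph{Extremes}, 18:213--240, 2015.

\bibitem{Fer70} X. Fernique. Int\'egrabilit\'e des vecteurs gaussiens. \emph{C. R. Acad. Sci. Paris S\'er. A}, 270:1698--1699, 1970.

\bibitem{KW26} T. Komorowski and M. Wi\'sniewolski. Tails of Gaussian exponential functionals: kernel matching in the quadratic regime. arXiv:2612.19802, 2026.

\bibitem{LS70} H.~J. Landau and L.~A. Shepp. On the supremum of a Gaussian process. \emph{Sankhy\=a, Series A}, 32:369--378, 1970.

\bibitem{Liu12} J. Liu. Tail approximations of integrals of Gaussian random fields. \emph{Annals of Probability}, 40:1069--1104, 2012.

\bibitem{LX12} J. Liu and G. Xu. Some asymptotic results of Gaussian random fields with varying mean functions and the associated processes. \emph{Annals of Statistics}, 40:262--293, 2012. Statements are quoted from arXiv:1104.1801 and numbered in order of appearance.

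\bibitem{LX13} J. Liu and G. Xu. On the density functions of integrals of Gaussian random fields. \emph{Advances in Applied Probability}, 45:398--424, 2013.

\bibitem{LX14} J. Liu and G. Xu. On the conditional distributions and the efficient simulations of exponential integrals of Gaussian random fields. \emph{Annals of Applied Probability}, 24:1691--1738, 2014.

\bibitem{NSY08} Y. Nardi, D.~O. Siegmund and B. Yakir. The distribution of maxima of approximately Gaussian random fields. \emph{Annals of Statistics}, 36:1375--1403, 2008.

\bibitem{Pic69} J. Pickands III. Upcrossing probabilities for stationary Gaussian processes. \emph{Transactions of the American Mathematical Society}, 145:51--73, 1969.

\bibitem{Pit96} V.~I. Piterbarg. \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.

\bibitem{SY00} D. Siegmund and B. Yakir. Tail probabilities for the null distribution of scanning statistics. \emph{Bernoulli}, 6:191--213, 2000.

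\end{thebibliography}

\end{document}
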